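\documentclass[aps,prb,preprint,showkeys]{revtex4-1}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[breaklinks,colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{Optimal Depth of Graph Neural Networks for Predicting Magnetization in Quasi-One-Dimensional Ising Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how accurately a graph neural network with $K$ message-passing layers can predict the magnetization curve of a quasi-one-dimensional Ising antiferromagnet. For strips of width $w$, bounded degree and arbitrary unit cell, the best worst-case $L^p$ error is of order $\min(1,\ln w/K)^{1/\max(p,2)}$. An explicit network achieves this at every temperature, including zero. It needs no training data, and its output is exactly odd and monotone. The matching lower bound holds for sufficiently wide strips at low temperature, for every network with bounded features and continuous pooling, including Set2Set. It comes from an antiferromagnetic wire of length $\Lambda$ whose effective coupling changes sign of order $\sqrt{\Lambda}$ times as the field varies.
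\end{abstract}

\keywords{Ising Model, Graph Neural Network, Magnetization Curve, Frustration, Minimax Error.}

\maketitle

\section{Introduction}\label{sec1}

The bonds of a magnet form a graph $G=(\mathcal V,\mathcal E)$, and a graph neural network (GNN) computes by passing messages along the edges of a graph~\cite{Gilmer}. Slavin, Kryvchikov and Laptev~\cite{SKL} trained such a network on Monte Carlo data for 80 quasi-one-dimensional Ising antiferromagnets with up to 16 spins per cell. It reproduced the magnetization plateaus of unseen lattices, with a composite error between $0.045$ and $0.389$. They found no way to tell in advance where it would be accurate, and the symmetry and monotonicity of its output were only approximate.

Here we give a network with an error bound for every lattice, and we prove that the order of this bound cannot be improved. The Hamiltonian is
\begin{equation}\label{eq:H}
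\mathcal H=\sum_{xy\in\mathcal E}S_xS_y-h\sum_x S_x,\qquad S_x=\pm1 .
\end{equation}
Sites are numbered by integers along the strip, and the graph is periodic with a cell of $P$ sites. The class $\mathcal G(w,\Delta)$ consists of all such graphs, with any $P$, in which degrees are at most $\Delta$ and bonds satisfy $|x-y|\le w$. We call $w$ the width. Every lattice of Ref.~\cite{SKL} has this form, with $w<2P$.

For a finite set of sites $C$, let $F(C;h)$ be the free energy of $C$ in isolation at temperature $T=1/\beta$. At $\beta=\infty$ it is the ground-state energy. Let $f(h)$ be the free energy per site of the infinite strip. The magnetization $M=-f'$ is non-decreasing and runs from $-1$ to $1$. We measure errors on the field interval used in Ref.~\cite{SKL},
\begin{equation}
\|v\|_p=\Big(\frac18\int_{-4}^{4}|v(h)|^p\,dh\Big)^{1/p}.
\end{equation}
Our result is that, for fixed $\Delta\ge12$ and large enough $w$, the best worst-case error at depth $K$ is
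\begin{equation}\label{eq:law}
\inf_{\text{networks}}\ \sup_{G\in\mathcal G(w,\Delta)}\|\hat M-M\|_p\ \asymp\ \min\Big(1,\frac{\ln w}{K}\Big)^{1/\max(p,2)}
\end{equation}
for all $1\le p\le\infty$, once $\beta$ exceeds a constant times $\ln(2+K/\ln w)$. The upper bound holds at all temperatures and widths. The precise statement is Theorem~\ref{thm} in Sec.~\ref{sec4}.

Several lines of work are close to this one. Rigorous results on learning many-body observables assume a gap or decay of correlations~\cite{Huang,Onorati}, so they are not uniform across the low-temperature steps of $M(h)$. Jung and Shah~\cite{JungShah} approximate the free energy by cutting a graph into small clusters, and Bergamaschi~\cite{Bergamaschi} treats quantum systems in a related way. Our network follows this idea. Loukas~\cite{Loukas} derived limits on GNNs from distributed computing, and Ref.~\cite{Spectral} finds the limits of spectral GNNs that predict local energies of given spin configurations.

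The closest lower bound is that of Chang and Li~\cite{ChangLi}. They show that a distributed $(1-\epsilon)$-approximation of the maximum cut on $N$ vertices needs of order $\epsilon^{-1}\ln N$ rounds. We borrow their use of subdivided graphs of large girth, and the locally invisible twists of Cai, F\"urer and Immerman~\cite{CFI}. An energy discrepancy at a single field gives, however, a mean absolute error of order $\ln w/K$ only. The square root in Eq.~\eqref{eq:law} requires a new construction. To our knowledge, the optimal error for the magnetization curve was not known for any $p<\infty$.

\section{The model}\label{sec2}

A message-passing layer updates the feature of each site by
\begin{equation}\label{eq:mp}
u_x\ \longleftarrow\ \phi_u\Big(u_x,\sum_{y:\,xy\in\mathcal E}\phi_m(u_x,u_y,a_{xy})\Big).
\end{equation}
In Ref.~\cite{SKL} the initial feature is the index of the site in the cell together with its degree. Let $d$ be the graph distance. The \emph{view} $\mathcal V_K(x)$ is the list of all bonds with an end within distance $K$ of $x$, with their site numbers. After $K$ layers, $u_x$ depends only on $x$, $P$ and this view.

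A \emph{depth-$K$ predictor} is any rule of the form
\begin{equation}\label{eq:pred}
u_x=\Phi\big(x,P,\mathcal V_K(x)\big)\in U,\qquad
\mu_G=\frac1P\sum_{x=0}^{P-1}\delta_{u_x},\qquad \hat M=\Psi(\mu_G).
\end{equation}
Here $U$ is a compact metric space and $\Phi$ is arbitrary. The readout $\Psi$ is a continuous map from probability measures on $U$, with the weak topology, to $L^p[-4,4]$. All three may depend on $K,w,\Delta,\beta$ and $p$.

Each step of Set2Set~\cite{Vinyals} averages the features with weights proportional to $\exp(u_x^\top q)$, where $q$ depends continuously on earlier averages. This is continuous in $\mu_G$. Hence the GCN--Set2Set--MLP pipeline of Ref.~\cite{SKL}, with its output interpolated between grid fields, is a depth-$K$ predictor whenever its last node features are bounded. This holds for any layer sizes and any training. Continuous post-processing is also allowed, but the hard threshold in the smoothing step of Ref.~\cite{SKL} is not. Some regularity is necessary, since an arbitrary readout could decode the whole cell from the digits of one pooled number.

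We now define our network. Put $r=\lceil K/2\rceil$, let $\theta>0$, and give each site $x$ the attention weights
\begin{equation}\label{eq:psi}
\psi_x(y)=\frac{\kappa(d(x,y))}{\mathcal N_x},\qquad
\kappa(s)=\max\big(e^{-\theta s}-e^{-\theta r},0\big),\qquad
\mathcal N_x=\sum_y\kappa(d(x,y)).
\end{equation}
Each site $y$ owns the nested clusters $C_{y,t}=\{x:\psi_x(y)>t\}$, $0<t<1$. Every site is covered with total weight one:
\begin{equation}\label{eq:cover}
\sum_y\int_0^1\mathbf 1[x\in C_{y,t}]\,dt=\sum_y\psi_x(y)=1 .
\end{equation}
Let $\mathcal M(C;h)=-\partial_hF(C;h)$ be the total magnetization of an isolated cluster. The final features and the readout are
\begin{equation}\label{eq:net}
u_y(h)=\int_0^1\mathcal M(C_{y,t};h)\,dt,\qquad \hat M(h)=\frac1P\sum_{y=0}^{P-1}u_y(h).
\end{equation}

This fits into $K$ layers of the form~\eqref{eq:mp}, with edge feature $a_{xy}=y-x$. Each site stores a binary table, with $O(w^2K)$ entries, of the bonds it knows in coordinates relative to itself. A message is the shifted table of a neighbor together with the connecting bond. The update adds the tables and clips at one. After $2r-1\le K$ layers, $y$ knows every bond with an end within distance $2r-2$, which determines all $C_{y,t}$. The last update evaluates Eq.~\eqref{eq:net}.

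The site $y$ has at most $wK$ distinct nonempty clusters, each with at most $wK$ sites and of width at most $w$. Transfer matrices therefore evaluate $u_y(h)$ in $2^w\,\mathrm{poly}(w,K)$ operations. There are finitely many tables, so $U$ is finite. The readout is Set2Set with $q=0$.

\section{Tuning and test lattices}\label{sec3}

The network has one free parameter, which we set to
\begin{equation}\label{eq:theta}
\theta=\frac{2\ln(2w+1)}{r}.
\end{equation}
With this choice, neighboring sites have nearly the same attention weights. Slowly varying weights of this kind appear in Yu's property~A~\cite{Yu}, and the logarithm of a volume ratio is familiar from random partitions~\cite{MendelNaor}.

\begin{lemma}\label{l1}
For every bond $xx'$ we have $\sum_y|\psi_x(y)-\psi_{x'}(y)|\le4\theta$.
\end{lemma}

\pf Let $B$ be the ball of radius $r$ about $x$, and let $\rho\le r$ be the largest distance from $x$ attained in it. Then $|B|\le2w\rho+1$, and every distance $0,\dots,\rho$ occurs. Since $\kappa$ is non-increasing and $e^{-\theta s}$ is convex,
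\[
\mathcal N_x\ge\frac{\rho+1}{r+1}\sum_{s=0}^r\kappa(s)\ge(\rho+1)\big(e^{-\theta r/2}-e^{-\theta r}\big)=2w(\rho+1)e^{-\theta r}\ge|B|e^{-\theta r}.
\]
Hence $\sum_{y\in B}e^{-\theta d(x,y)}=\mathcal N_x+|B|e^{-\theta r}\le2\mathcal N_x$.

By symmetry we may assume $\mathcal N_x\ge\mathcal N_{x'}$. For $y\in B$ at distance $s$ from $x$,
\[
\psi_x(y)-\psi_{x'}(y)\le\frac{\kappa(s)-\kappa(s+1)}{\mathcal N_x}\le\frac{\theta e^{-\theta s}}{\mathcal N_x}.
\]
Outside $B$ the difference is not positive. So its positive part sums to at most $2\theta$. Both weights are normalized, so its negative part has the same sum.\epf

The clusters overlap and need not come from a random partition of the lattice. The next lemma shows that Eq.~\eqref{eq:cover} is enough. It uses the fractional Shearer inequalities of Madiman and Tetali~\cite{MadimanTetali}, whose short proof we include. We write $\partial C$ for the set of bonds leaving $C$.

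\begin{lemma}\label{l2}
On a finite graph with site set $\mathcal V$, let weights $\lambda_C\ge0$ satisfy $\sum_{C\ni x}\lambda_C=1$ for all $x$. Put $b=\sum_C\lambda_C|\partial C|$. Then for all $h$ and $T\ge0$,
\[
-\tfrac12b\le F(\mathcal V)-\sum_C\lambda_CF(C)\le\tfrac32b .
\]
\end{lemma}

\pf Take $T>0$; the case $T=0$ follows as a limit. Let $\mathcal S(C)$ be the entropy of the spins in $C$ in the Gibbs state of the whole graph. Order the sites, and let $\mathcal S_x$ be the entropy of spin $x$ given all earlier spins. The chain rule and the decrease of entropy under conditioning give
\[
\mathcal S(\mathcal V)-\mathcal S(C^c)\le\sum_{x\in C}\mathcal S_x\le\mathcal S(C).
\]
Summing with weights $\lambda_C$,
\begin{equation}\label{eq:shearer}
\sum_C\lambda_C\big[\mathcal S(\mathcal V)-\mathcal S(C^c)\big]\le\mathcal S(\mathcal V)\le\sum_C\lambda_C\,\mathcal S(C).
\end{equation}
Let $\mathcal H_C$ be the Hamiltonian inside $C$, and let $V_C$ be the sum of the bond terms in $\partial C$. Counting each bond from both ends gives $\mathcal H=\sum_C\lambda_C(\mathcal H_C+\frac12V_C)$. The variational principle gives
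\begin{align*}
\langle\mathcal H_C\rangle-T\mathcal S(C)&\ge F(C),\\
\langle\mathcal H_C+V_C\rangle-T\big[\mathcal S(\mathcal V)-\mathcal S(C^c)\big]&\le F(C)+|\partial C| .
\end{align*}
For the second line, the trial state for $F(\mathcal V)$ is the Gibbs state of the isolated cluster times the true marginal on $C^c$. Insert these inequalities and Eq.~\eqref{eq:shearer} into $F(\mathcal V)=\langle\mathcal H\rangle-T\mathcal S(\mathcal V)$, and use $|\langle V_C\rangle|\le|\partial C|$.\epf

We turn to the lattices on which every predictor will be tested. They contain only the unit antiferromagnetic bonds and the uniform field of Eq.~\eqref{eq:H}. Throughout the construction $\frac12\le h\le\frac34$.

We first generate other interactions by summing out auxiliary spins, as in decoration transformations~\cite{Fisher} and multi-spin gadgets~\cite{Chancellor}. Summing out a spin that enters the energy as $SX$ leaves $-T\ln(2\cosh\beta X)$. If $|X|\ge\frac14$ in all configurations, this differs from $-|X|$ by at most $Te^{-\beta/2}$. We use three such elements.

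A \emph{leaf} is a spin bonded only to a spin $s$. It leaves $-|s-h|=hs-1$. A spin with one leaf thus feels no field, and we call it \emph{neutral}. A spin with two leaves has the field term $+hs$.

A \emph{pin} is a spin with four leaves that is bonded to a spin $s$. It leaves $-|s+3h|=-s-3h$.

A \emph{gate} acts on three spins $z,z',\tau$, with sum $Y$. Join them in a triangle and attach three pins to each. Add four neutral spins, each bonded to $z,z',\tau$ and carrying two pins. Each of the four leaves $-|Y-2|$. Up to a constant, the resulting energy is
\begin{equation}\label{eq:gate}
zz'+z\tau+z'\tau-3Y-4|Y-2|=-zz'\tau-9,
\end{equation}
as one checks for $Y=\pm1,\pm3$.

We sum out the leaves, then the pins, then the four extra spins of each gate, and replace each by $-|X|$. We call the result the \emph{reduced} Hamiltonian. A free energy changes by no more than the largest change of the energy. So for a graph with $L$ sites, the reduction changes it by at most $LTe^{-\beta/2}$.

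Next we build a \emph{wire}, which depends on integers $n\ge1$ and $m\ge8n$, with $m$ even, and on a sign $\eta$. Its rail consists of neutral spins $z_0,\dots,z_\Lambda$, where
\[
\Lambda=(n+1)(2m+2).
\]
The rail is divided into sections $j=0,\dots,n$ of $2m+2$ steps. The second step of section $j$ is a gate with a control spin $\tau_j$. All other steps are single bonds.

The control $\tau_0$ is a \emph{switch}. It is bonded to one more spin $\tau_0'$. Two leaves sit on $\tau_0$ if $\eta=1$ and on $\tau_0'$ if $\eta=-1$, and the pair has no other leaves. Its reduced energy is $\tau_0\tau_0'+\eta h(\tau_0-\tau_0')$.

For $j\ge1$, the control $\tau_j=c_0$ is the end of a chain $c_0,\dots,c_{2m}$ with threshold $h_j^*=\frac12+j/m$. Put
\[
b_i=\lfloor ih_j^*+\tfrac12\rfloor-\lfloor(i-1)h_j^*+\tfrac12\rfloor\in\{0,1\},\qquad i=1,\dots,m .
\]
The spin $c_{2i}$ carries two leaves and $b_i$ pins, so it has the field term $(h-b_i)c_{2i}$. The other spins of the chain are neutral. The test fields lie between the thresholds:
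\[
h_k=\tfrac12+\frac{k+1/2}{m}\in[\tfrac12,\tfrac34],\qquad k=0,\dots,n .
\]

\begin{lemma}\label{l3}
Let $2\ln(4\Lambda)\le\beta<\infty$. In the reduced Hamiltonian, summing over the interior of a wire leaves the energy $-\eta J(h)z_0z_\Lambda$, plus a constant independent of $\eta$. The function $J$ is continuous and independent of $\eta$. Moreover $|J(h_k)|\ge\frac14$, and the sign of $J(h_k)$ alternates with $k$.
\end{lemma}

\pf Let $\bar\tau_j$ be the mean of $\tau_j$ in its isolated chain or switch. The two switches are related by a global spin flip. They have the same partition function, and $\bar\tau_0=-\eta\bar\tau$ with $\bar\tau\ge\tanh\beta h\ge1-2e^{-\beta}$.

For $j\ge1$ put $\sigma_i=(-1)^ic_i$, which makes the chain ferromagnetic. The partial sums of its fields are
\[
Q_l=\sum_{i\le l}(h-b_i)=l(h-h_j^*)+\big(lh_j^*-\lfloor lh_j^*+\tfrac12\rfloor\big).
\]
The last bracket has modulus at most $\frac12$ and vanishes for $l=m$. If $h\ge h_j^*+1/(2m)$, then all $Q_l\ge-\frac12$ and $Q_m\ge\frac12$.

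In a configuration with $\sigma_0=1$, flip the maximal run of plus spins that starts at $\sigma_0$. If the run ends at a domain wall, the energy drops by $2+2Q_l\ge1$ for some $l$. If it fills the chain, the energy drops by $2Q_m\ge1$. This map is at most $(2m+1)$-to-one, so $\bar\tau_j\le-1+2(2m+1)e^{-\beta}$. In the same way, $\bar\tau_j\ge1-2(2m+1)e^{-\beta}$ for $h\le h_j^*-1/(2m)$.

A single bond contributes a factor proportional to $1-zz'\tanh\beta$. By Eq.~\eqref{eq:gate}, a gate summed over its control contributes a factor proportional to $1+zz'\bar\tau_j\tanh\beta$. Summing along the rail gives a factor proportional to $1+\eta\Theta z_0z_\Lambda$, where
\[
\Theta(h)=(-1)^n(\tanh\beta)^\Lambda\,\bar\tau\prod_{j=1}^n\bar\tau_j .
\]
Define $J$ by $\tanh\beta J=\Theta$. At $h_k$, exactly $k$ of the factors $\bar\tau_j$ are negative, and
\[
|\Theta|\ge1-2\Lambda e^{-2\beta}-2e^{-\beta}-2n(2m+1)e^{-\beta}\ge1-4\Lambda e^{-\beta}.
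\]
Therefore $e^{2\beta|J|}\ge e^\beta/(4\Lambda)$, which gives $|J|\ge\frac14$.\epf

We now assemble the wires. By the theorem of Erd\H{o}s and Sachs~\cite{ErdosSachs}, for each $g\ge12$ there is a connected 4-regular graph $\Gamma$ with no cycle shorter than $g$ and with fewer than $3^g$ vertices. Let $q$ be its number of edges, so that it has $q/2$ vertices. A ball of radius five in $\Gamma$ has 485 vertices, so $970\le q<2\cdot3^g$. A \emph{block} has a neutral spin at each vertex of $\Gamma$, and a wire with sign $\eta_e$ in place of each edge $e$.

To lay a block along the strip, put $z_i$ in layer $i$. Put the remaining spins of a gate, and the switch, in the layer of the gate's second rail spin. Let each control chain advance one layer per bond, beside the rail. Leaves and pins lie in the layer of the spin that carries them. Each layer of a wire has a bounded number of sites, and bonds join equal or adjacent layers.

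Fold every wire by placing layer $i$ in column $\min(i,\Lambda-i)$. All vertices of $\Gamma$ then lie in column $0$. Each column has at most $A_1q$ sites, with $A_1$ an absolute constant. The block has $L\le A_1q\Lambda$ sites.

The unit cell consists of $R$ blocks in a row. One bond, the \emph{link}, joins a spin $z_{\Lambda/2}$ in the last column of each block to a vertex of $\Gamma$ in the next block. Number the sites column by column, independently of the signs. The largest degree is 12, attained at $\tau_0$, so the lattice is connected and belongs to $\mathcal G(4A_13^g,12)$. Reference~\cite{SKL} takes the inter-cell coupling matrix to be symmetric. To meet that convention one may delete the link between cells, which changes none of the estimates below.

We draw the signs independently for the $R$ blocks of the cell, from one of two ensembles. In ensemble 0, $\eta_{ab}=\gamma_a\gamma_b$, with independent uniform signs $\gamma_a$ on the vertices of $\Gamma$. In ensemble 1, the $\eta_e$ are themselves independent and uniform. We denote the averages by $\E_0$ and $\E_1$. The next two lemmas show that the ensembles have different magnetizations but receive the same prediction.

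\begin{lemma}\label{l4}
There are absolute constants $A_2,c_1>0$ such that, for $A_2\ln\Lambda\le\beta\le\infty$, all $R$ and all $p\in[1,\infty]$,
\[
\|\E_0M-\E_1M\|_p\ge c_1\,n^{1/p-1}m^{-1/p}.
\]
\end{lemma}

\pf First let $\beta<\infty$. Choose $A_2$ so that $\beta\ge25$, $\beta\ge2\ln(4\Lambda)$ and $640A_1\Lambda e^{-\beta/2}\le1$. By Lemma~\ref{l3}, the reduced free energy of a block is a term independent of the signs plus
\[
F_\eta(h)=-T\ln\sum_{z}\exp\Big(\beta J(h)\sum_{ab}\eta_{ab}z_az_b\Big),
\]
where $z$ ranges over the spins at the vertices of $\Gamma$.

If $J(h)=0$, then $\E_1F_\eta=\E_0F_\eta$. Suppose $J(h)\ge\frac14$. In ensemble 0, the configuration $z=\gamma$ shows that $F_\eta\le-Jq$. In ensemble 1, each of the $2^{q/2}$ sums $\sum\eta_{ab}z_az_b$ consists of $q$ independent signs. By the sub-Gaussian maximal inequality~\cite{BLM}, their expected maximum is at most $(2q\ln2^{q/2})^{1/2}=q\sqrt{\ln2}$. Hence
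\[
\E_1F_\eta-\E_0F_\eta\ge q\Big(\frac{1-\sqrt{\ln2}}{4}-\frac{T\ln2}{2}\Big)\ge\frac q{40}.
\]

Put $D=\E_1f-\E_0f$. The links and the reduction change the free energy per block by at most $1+LTe^{-\beta/2}\le q/320$. By Lemma~\ref{l3}, each interval $[h_{k-1},h_k]$ contains a zero of $J$ and an endpoint where $J\ge\frac14$. So on each of these $n$ intervals,
\begin{equation}\label{eq:osc}
\max D-\min D\ge\frac1L\Big(\frac q{40}-\frac{4q}{320}\Big)\ge\frac1{80A_1\Lambda}.
\end{equation}
As $\beta\to\infty$, $f$ converges uniformly in $h$, so Eq.~\eqref{eq:osc} also holds at $\beta=\infty$.

Now $D'=\E_0M-\E_1M$, and each interval has length $1/m$. H\"older's inequality on each interval gives
\[
\|D'\|_p\ge\frac{(n/8)^{1/p}\,m^{1-1/p}}{80A_1\Lambda}.
\]
Finally use $\Lambda\le8nm$.\epf

\begin{lemma}\label{l5}
Let $\Lambda\ge16K/g$. For every depth-$K$ predictor, $\|\E_0\hat M-\E_1\hat M\|_p\to0$ along some sequence $R\to\infty$.
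\end{lemma}

\pf Form an auxiliary graph in which each switch leaf is joined to both $\tau_0$ and $\tau_0'$. It contains every lattice of both ensembles. The view of $x$ depends only on the signs of switches within distance $K$ of $x$ in this graph. They lie in at most $2K+1$ consecutive blocks, whose signs are independent for $R>2K+1$.

Fix one of these blocks. Removing any link disconnects the strip. So all relevant switches in the block can be reached, by paths of length at most $K$ inside it, from one site: either $x$ or the end of a link. Let this site belong to the wire $e$, counting a vertex of $\Gamma$ and its leaf with any incident wire.

Crossing a wire takes at least $\Lambda$ bonds, so such a path crosses at most $g/16$ wires completely. The relevant edges of $\Gamma$ therefore lie in a ball of radius $g/16+2$ about an end of $e$. Since $2(g/16+2)+1<g$, they form a forest. On a forest, the products $\gamma_a\gamma_b$ are independent uniform signs. Thus each view, including its site numbers, has the same law in both ensembles, and $\E_0\mu_G=\E_1\mu_G$.

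By compactness, this common measure converges to some $\mu$ along a sequence $R\to\infty$. Changing the signs in one block changes at most $(2K+1)L$ of the $RL$ features. For every continuous $\varphi$ on $U$, the Efron--Stein inequality~\cite{BLM} then gives $\mathrm{Var}\int\varphi\,d\mu_G=O(1/R)$. Hence $\mu_G\to\mu$ in probability in both ensembles. The readout is continuous on a compact set, and so is bounded. Both $\E_0\hat M$ and $\E_1\hat M$ therefore converge to $\Psi(\mu)$ in $L^p$.\epf

\section{Results}\label{sec4}

\begin{theorem}\label{thm}
(a) For all $w,\Delta,K\ge1$, all $0<\beta\le\infty$ and every $G\in\mathcal G(w,\Delta)$, the output of the network~\eqref{eq:psi}--\eqref{eq:theta} is odd, is non-decreasing, tends to $\pm1$ as $h\to\pm\infty$, and satisfies
\begin{equation}\label{eq:upper}
\int_{-\infty}^{\infty}\big(\hat M-M\big)^2dh\le\frac{32\,\Delta\ln(2w+1)}{K}.
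\end{equation}
Consequently, for all $1\le p\le\infty$,
\[
\|\hat M-M\|_p\le2\Big(\frac{\Delta\ln(2w+1)}{K}\Big)^{1/\max(p,2)}.
\]

(b) There are absolute constants $c,A,w_0>0$ with the following property. Let $w\ge w_0$, $\Delta\ge12$, $K\ge1$, $1\le p\le\infty$ and $A\ln(2+K/\ln w)\le\beta\le\infty$. Then every depth-$K$ predictor satisfies
\begin{equation}\label{eq:lower}
\sup_{G\in\mathcal G(w,\Delta)}\|\hat M-M\|_p\ge c\,\Big(1+\frac{K}{\ln w}\Big)^{-1/\max(p,2)}.
\end{equation}
\end{theorem}

\noindent\textit{Proof of (a).} Each $\mathcal M(C;h)$ is odd and non-decreasing, with limits $\pm|C|$. Equation~\eqref{eq:cover} and periodicity give the stated properties of $\hat M$.

Close $N$ cells into a ring, with $N$ so large that no view wraps around it. Apply Lemma~\ref{l2} to the clusters $C_{y,t}$ with weights $dt$. A bond $xx'$ leaves $C_{y,t}$ for a set of $t$ of length $|\psi_x(y)-\psi_{x'}(y)|$. There are at most $\Delta NP/2$ bonds, so Lemma~\ref{l1} gives $b\le2\Delta\theta NP$. Letting $N\to\infty$, we obtain
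\[
-\Delta\theta\le f-\hat f\le3\Delta\theta,\qquad \hat f=\frac1P\sum_{y=0}^{P-1}\int_0^1F(C_{y,t})\,dt .
\]

Put $\chi=f-\hat f-\Delta\theta$ and $v=\chi'=\hat M-M$. Then $|\chi|\le2\Delta\theta$. Both curves are monotone from $-1$ to $1$, so $v$ vanishes at infinity and has total variation at most 4. Integration by parts, in the Stieltjes sense at $T=0$, gives
\[
\int v^2\,dh=-\int\chi\,dv\le8\Delta\theta .
\]
Since $r\ge K/2$, this proves Eq.~\eqref{eq:upper}. For $p\le2$ use $\|v\|_p\le\|v\|_2$. For $p>2$ use $|v|\le2$.\epf

\noindent\textit{Proof of (b).} Put $w_0=4A_13^{12}$, and let $g$ be the largest integer with $4A_13^g\le w$. Then $g\ge12$, and $g$ is at least a constant times $\ln w$. Put $\ell=\lceil K/g\rceil$ and choose
\[
n=\lceil\sqrt\ell\,\rceil,\quad m=8n\quad\text{if }p\le2,\qquad\qquad n=1,\quad m=8\ell\quad\text{if }p>2 .
\]
In both cases $16\ell\le\Lambda\le256\ell$. So Lemma~\ref{l5} applies, and Lemma~\ref{l4} applies if $A$ is large enough. The latter gives, for every $R$,
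\[
\|\E_0M-\E_1M\|_p\ge\frac{c_1}{16}\,\ell^{-1/\max(p,2)}.
\]
Let $\epsilon$ be the supremum in Eq.~\eqref{eq:lower}. The triangle inequality gives
\[
\|\E_0M-\E_1M\|_p\le2\epsilon+\|\E_0\hat M-\E_1\hat M\|_p .
\]
By Lemma~\ref{l5}, the last term can be made arbitrarily small. Since $\ell\le1+K/g$, Eq.~\eqref{eq:lower} follows.\epf

The theorem covers each error measure of Ref.~\cite{SKL}, in its continuum form. The training loss there is the mean squared error, whose optimal value is of order $\min(1,\ln w/K)$. The test metric is $E=\frac12\|v\|_1+\frac12\|v'\|_1$, with $v=\hat M-M$. To bring its first term below a small $\epsilon$ at all temperatures, a depth of order $\epsilon^{-2}\ln w$ is necessary and sufficient. The full metric cannot be made uniformly small at any depth. Indeed, for absolutely continuous $v$ we have $\|v\|_\infty\le\|v\|_1+8\|v'\|_1\le16E$, and Eq.~\eqref{eq:lower} with $p=\infty$ is independent of $K$.

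The square root has a simple origin. A wire of length $\Lambda$ has room for about $\sqrt\Lambda$ control chains of length about $\sqrt\Lambda$. Each chain resolves the field to about $1/\sqrt\Lambda$, and each reverses the coupling once. The free-energy difference between the ensembles is only of order $1/\Lambda$ per site, but it rises and falls about $\sqrt\Lambda$ times. Competing interactions are essential here. For a ferromagnet, Griffiths' inequality~\cite{Griffiths} gives $\hat M\le M$ at $h\ge0$. Then $\int_0^\infty|v|\,dh\le4\Delta\theta$, and the same network has mean absolute error $O(\Delta\ln w/K)$.

The guarantee also survives if the cluster curves are learned or simulated. Suppose that each $\mathcal M(C;\cdot)$ is replaced by an estimate with $L^p$ error at most $\delta|C|$. By Eq.~\eqref{eq:cover}, the error of $\hat M$ grows by at most $\delta$. Accuracy on graphs with at most $wK$ spins thus transfers to unit cells of every size.

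Part (a) extends to the quantum models proposed as future work in Ref.~\cite{SKL}. Lemma~\ref{l2} uses only the variational principle, the norm of a bond term and the decrease of entropy under conditioning. For von Neumann entropy, the last property is strong subadditivity~\cite{LiebRuskai}. Hence Eq.~\eqref{eq:upper} holds for spin-$\frac12$ systems with Zeeman term $-h\sum_x\sigma^z_x$ and a fixed bond operator of norm at most one, such as the normalized Heisenberg exchange. Evaluating the clusters is then more expensive.

These are worst-case results, and we make no numerical comparison with the trained network of Ref.~\cite{SKL}. Part (a) applies to its lattices and to its temperature $\beta=5$, but is informative only at large depth. For cells that small, a direct transfer-matrix calculation is exact. Part (b) uses large cells, and its constants $w_0$ and $A$ are large and not optimized. Some condition on $\beta$ is unavoidable, because at fixed width and temperature correlations along a strip eventually decay exponentially~\cite{Ruelle}. The crossover to that regime, the sharp dependence on $\Delta$ and the smallest width at which the square-root law appears remain open.

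\end{document}
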